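\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\df=\textbf
\newcommand\cbb{\mathcal B}
\newcommand\ccc{\mathcal C}
\newcommand\cee{\mathcal E}
\newcommand\chh{\mathcal H}
\newcommand\ckk{\mathcal K}
\newcommand\cnn{\mathcal N}
\newcommand\css{\mathcal S}
\newcommand\cww{\mathcal W}
\newcommand\Alg{\mathbf{Alg}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Mono{\mathrm{Mono}}
\newcommand\id{\mathrm{id}}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\rbox[1]{#1^\Box}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\cell{cell}

\begin{document}

\title{Homotopy theories determined by monomorphisms}
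\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every presentable $\infty$-category is presented by a left
determined model structure on a locally presentable category whose
cofibrations are exactly the monomorphisms. In particular it arises from an
ordinary category by inverting the maps that have the right lifting property
against all monomorphisms. In contrast, the left determined model structure
on presheaves over a test category, or over an Eilenberg--Zilber category,
never presents the homotopy theory of spaces.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Suppose that the monomorphisms of a category are the cofibrations of a model
structure, and that this structure has as few weak equivalences as the axioms
allow. The resulting homotopy theory is then an invariant of the bare
category. The stable module category of a Frobenius algebra is the classical
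instance. One would like to know how special such homotopy theories are.

Model structures with a smallest class of weak equivalences were called left
determined by Rosick\'y and Tholen~\cite{RT03}. They noted that the usual
structure on simplicial sets is not of this kind, and they gave a left
determined model for spaces on symmetric simplicial sets. Its cofibrations,
however, are only some of the monomorphisms; see \cite{RT08} and
\cite[Section~8.3]{Ci06}.

Cisinski~\cite{Ci02} proved that the monomorphisms of any Grothendieck topos
are the cofibrations of a left determined model structure.
Olschok~\cite{Ol11} extended his construction to locally presentable
categories with a suitable cylinder, and Henry~\cite{He20} proved existence
for every tractable class of cofibrations, with no cylinder.

These are existence theorems. We study the converse question: which homotopy
theories are left determined by the monomorphisms of some category? The answer
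depends on the categories that are admitted.

\begin{itemize}
\item Locally presentable categories yield \emph{every} presentable
$\infty$-category (Theorem~\ref{thm:main}). Even more is true: each one has
the form $\ckk[(\rbox\Mono)^{-1}]$ for a locally presentable category $\ckk$.

\item Presheaves on a test category or on an Eilenberg--Zilber category never
yield spaces (Theorem~\ref{thm:topos} and Corollary~\ref{cor:test}). So no
other choice of test category turns the example of Rosick\'y and Tholen into
one where all monomorphisms are cofibrations.

\item Spaces do arise from Olschok's construction, applied to the
monomorphisms of a cartesian closed quasivariety
(Proposition~\ref{prop:normal}).
\end{itemize}

The first result starts from the algebraically fibrant objects of
Nikolaus~\cite{Ni11}; see also Bourke~\cite{Bo20}. Their model structure is
left determined, but its cofibrations depend on the presentation and are far
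from being the monomorphisms. We keep only those objects in which fillers are
uniquely readable, as in the classical description of term algebras (compare
Mal'cev~\cite{Ma71}). We then add tags, which force a subobject that contains
part of a filler to contain the horn that was filled. For the second result
the basic obstruction is the quotient of $\Omega_{\neg\neg}$ by negation.
Quotients by symmetries play a similar role for cubical sets, in observations
of Buchholtz and Sattler discussed in \cite{ACCRS}.

Two limitations should be stated. The terminal object of our category $\ckk$
is not cofibrant, although all other objects are, so Theorem~\ref{thm:main}
is not obtained from Olschok's construction. And we do not decide whether
some Grothendieck topos outside the scope of Theorem~\ref{thm:topos} yields
spaces.

Section~2 collects the facts that we quote. Section~3 constructs the category
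$\ckk$ and Section~4 its model structure. Section~5 treats toposes, and
Section~6 gives the cartesian closed example.

We compose maps from right to left. An element $x\in X(a)$ of a presheaf is
identified with a map $a\to X$, so that its restriction along $f$ is $xf$.
The $\infty$-category of spaces is denoted by $\css$.

\section{Localizers and presentations}

\noindent
For a class $I$ of maps, $\rbox I$ is the class of maps with the right lifting
property against $I$, and $\cell(I)$ is the class of transfinite composites of
pushouts of maps in $I$. A chain is \df{smooth} if it preserves colimits at
limit ordinals. A model category \df{presents} the $\infty$-category obtained
by inverting its weak equivalences.

\begin{definition}[\cite{Ci02}, \cite{RT03}]
Let $\ccc$ be a class of maps in a complete and cocomplete category. A class
$\cww$ is a \df{localizer} for $\ccc$ if it has the 2-3 property, contains
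$\rbox\ccc$, and $\ccc\cap\cww$ is closed under pushouts and transfinite
composition. A model structure with cofibrations $\ccc$ is
\df{left determined} if its weak equivalences form the smallest localizer
that is closed under retracts.

If a category $\ckk$ has a left determined model structure with
$\ccc=\Mono$, we write $\chh(\ckk)$ for the $\infty$-category that it
presents.
\end{definition}

\begin{theorem}[{\cite[Corollary~4.6]{Ol11}}]\label{thm:olschok}
Let $(\ccc,\rbox\ccc)$ be a cofibrantly generated weak factorization system in
a locally presentable category, with all objects cofibrant. Let
$X+X\to CX\to X$ be a natural factorization of the codiagonal into a map in
$\ccc$ and a map in $\rbox\ccc$. Assume that $C$ is a left adjoint, and that
the pushout corner maps of any map in $\ccc$ with $X+X\to CX$ and with the two
maps $X\to CX$ lie in $\ccc$. Then the smallest localizer is the class of weak
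equivalences of a cofibrantly generated model structure with cofibrations
$\ccc$.
\end{theorem}

Such a $C$ is called a \df{final cartesian cylinder}. In a Grothendieck topos
with $\ccc=\Mono$ one can take $CX=X\times\Omega$, which is Cisinski's case.

The next observation is a well known form of Brown's factorization
lemma~\cite{Br73}.

\begin{lemma}\label{lem:brown}
In a model category where every object is fibrant, the weak equivalences form
the smallest class that has the 2-3 property and contains the trivial
fibrations. In particular the model structure is left determined.
\end{lemma}

\begin{proof}
Let $f\colon X\to Y$ be a weak equivalence. Factor $(\id,f)\colon X\to X\times Y$
into a trivial cofibration $s\colon X\to Z$ and a fibration $(p,q)$. Then $p$
and $q$ are fibrations. They are trivial because $ps=\id$ and $qs=f$. So any
class as in the statement contains $s$, and then $f$.
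\end{proof}

\begin{theorem}\label{thm:dugger}
Every presentable $\infty$-category is presented by a combinatorial model
category. Every combinatorial model category is connected by Quillen
equivalences to a cofibrantly generated model structure on a presheaf category
$\widehat A$ whose cofibrations are the monomorphisms.
\end{theorem}

\begin{proof}
The first statement is \cite[Proposition~A.3.7.6]{Lu09}. For the second,
Dugger~\cite{Du01} provides a left Bousfield localization of a projective
model structure on simplicial presheaves. Pass to the corresponding
localization of the injective model structure.
\end{proof}

\begin{theorem}[{\cite[2.48]{AR94}}]\label{thm:reflection}
A full subcategory of a locally presentable category that is closed under
limits, and under $\kappa$-filtered colimits for some regular $\kappa$, is
reflective and locally presentable.
\end{theorem}

\section{Tagged fillers}

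\noindent
Fix a cofibrantly generated model structure on $\cbb=\widehat A$ whose
cofibrations are the monomorphisms. Let $I$ and $J$ be sets of generating
cofibrations and generating trivial cofibrations. We write the members of $J$
as inclusions $j\colon K_j\subseteq L_j$.

We assume that some $j\in J$ has $K_j$ empty and $L_j$ nonempty. This can
always be arranged. Adding an isolated object to $A$ replaces $\cbb$ by
$\cbb\times\Set$. Give $\Set$ the model structure in which the cofibrations
are the monomorphisms and all maps are weak equivalences. The product is
Quillen equivalent to $\cbb$, and $\emptyset\to1$ in the second factor can be
added to $J$.

Choose an uncountable regular cardinal $\kappa$ such that all $K_j$ are
$\kappa$-presentable. A \df{horn} of shape $j$ in a presheaf $Y$ is a map
$x\colon K_j\to Y$. A \df{type} is a pair $t=(j,b)$, where $b$ is an element of
$L_j$ that is not in $K_j$. Let $\Lambda$ be the set of all types together with
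two further symbols $0$ and $1$.

\begin{definition}
A \df{partial algebra} $X$ consists of the following data.
\begin{enumerate}
\item A presheaf $UX$. Its elements are called elements of $X$.
\item A set of horns in $UX$, called \df{filled}, and for each filled horn
$x\colon K_j\to UX$ an extension $\hat x\colon L_j\to UX$. If $(j,b)$ is a
type, we say that $\hat x(b)$ \df{has type} $(j,b)$.
\item For each element $y$, a set $D(y)$ of \df{tags} and tags
$u_\lambda(y)\in D(y)$ for $\lambda\in\Lambda$, such that $u_0(y)=u_t(y)$
whenever $y$ has type $t$.
\end{enumerate}
A morphism is a map $f$ of presheaves that preserves filled horns and their
fillers, together with maps $D(y)\to D(fy)$ that preserve all $u_\lambda$.
An \df{algebra} is a partial algebra in which all horns are filled.
\end{definition}

No relation is imposed between the tags of an element and those of its
restrictions. The algebras are the models of an essentially algebraic theory
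with arities less than $\kappa$. Hence their category $\Alg$ is locally
presentable \cite[3.36]{AR94}, and its limits and $\kappa$-filtered colimits
are calculated on elements and tags. By the assumption on $J$, every algebra
has an element.

\begin{definition}
In a partial algebra, $y$ \df{depends on} $z$ if some restriction of $y$ equals
$\hat x(b)$ for a type $(j,b)$ and a filled horn $x$ of shape $j$ whose image
contains $z$. A partial algebra is \df{readable} if the following hold.
\begin{enumerate}
\item[(R1)] The element $\hat x(b)$ determines the type $(j,b)$ and the filled
horn $x$.
\item[(R2)] There is no infinite sequence $y_0,y_1,\dots$ in which each $y_n$
depends on $y_{n+1}$.
\item[(R3)] If $u_\lambda(y)=u_\mu(y)$ with $\lambda\neq\mu$, then $y$ has a
type $t$ and $\{\lambda,\mu\}=\{0,t\}$.
\end{enumerate}
Let $\ckk$ be the full subcategory of $\Alg$ given by the readable algebras and
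the terminal algebras.
\end{definition}

A readable algebra has an element $y$, and $u_0(y)\neq u_1(y)$. So it is not
terminal, and it receives no morphism from a terminal algebra. In other words,
every object of $\ckk$ that receives a map from the terminal object is terminal.

\begin{proposition}\label{prop:lp}
The category $\ckk$ is closed in $\Alg$ under limits and $\kappa$-filtered
colimits. Hence it is locally presentable.
\end{proposition}

\begin{proof}
Consider a product of objects $X_i$ of $\ckk$. We may discard the terminal
factors and assume that some factor remains. Condition (R1) is checked in each
coordinate. Morphisms preserve dependence, so (R2) is inherited from any one
factor. If $u_\lambda(y)=u_\mu(y)$ with $\lambda\neq\mu$, then
$\{\lambda,\mu\}=\{0,t\}$ for a type $t=(j,b)$, and each coordinate of $y$ has
the form $\hat x_i(b)$. Then $y=\hat x(b)$ for the horn $x=(x_i)$. This
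gives (R3).

Let $E$ be the equalizer of $f,g\colon X\to Y$. If $Y$ is terminal then $E=X$.
Otherwise $X$ and $Y$ are readable, and $E$ inherits (R1) and (R2) from $X$.
For (R3), suppose that $y\in E$ equals $\hat x(b)$ in $X$. Then
$\widehat{fx}(b)=\widehat{gx}(b)$, and (R1) in $Y$ gives $fx=gx$. So $x$ is a
horn in $E$, and $y$ has the same type in $E$ as in $X$.

If a $\kappa$-filtered diagram contains a terminal object, then its colimit is
terminal. Otherwise all its objects are readable. A failure of (R1) or (R2) in
the colimit is witnessed by countably many horns, elements and equations, so it
would occur at some stage. An equation $u_\lambda(y)=u_\mu(y)$ in the colimit
holds at some stage, and there (R3) supplies the required type. Now apply
Theorem~\ref{thm:reflection}.
\end{proof}

The tags are there for the sake of the next lemma.

\begin{lemma}\label{lem:mono}
A map $f\colon X\to Y$ in $\ckk$ is a monomorphism if and only if it is
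injective on elements and on tags. Suppose that this is the case.
\begin{enumerate}
\item[(a)] If $X$ or $Y$ is terminal, then $f$ is an isomorphism.
\item[(b)] Let $Y$ be readable, let $(j,b)$ be a type and let $x$ be a horn of
shape $j$ in $Y$. If $\hat x(b)$ lies in $X$, then $x$ factors through $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Kernel pairs are calculated on elements and tags, which gives the first
statement. If $Y$ is terminal, then $u_0=u_1$ throughout $X$, so $X$ is
terminal. We have already noted the converse. This proves (a).

In (b), put $y=\hat x(b)$ and $t=(j,b)$. The equation $u_0(y)=u_t(y)$ holds in
$Y$, hence in $X$. By (R3) we have $y=\hat x'(b)$ for a horn $x'$ in $X$, and
(R1) in $Y$ gives $x=x'$.
\end{proof}

To calculate colimits we adjoin fillers freely, as in
\cite[Section~2]{Ni11}. The point to check is that readability survives.

\begin{lemma}\label{lem:completion}
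For every readable partial algebra $P$ there are a readable algebra $P^\sharp$
and a morphism $P\to P^\sharp$, injective on elements and tags, through which
every morphism from $P$ to an algebra factors uniquely. The map
$UP\to UP^\sharp$ is a trivial cofibration.
\end{lemma}

\begin{proof}
Define partial algebras $P_\alpha$ for $\alpha\leq\kappa$. Start with $P_0=P$
and take unions at limit ordinals. To obtain $P_{\alpha+1}$, attach a copy of
$L_j$ to $UP_\alpha$ along each unfilled horn of shape $j$, and declare this
copy to be the filler. Each new element $y$ arises from exactly one horn and
one type $t$. Let $D(y)$ be $\Lambda$ with $0$ and $t$ identified.

Put $P^\sharp=P_\kappa$. Each horn factors through an earlier stage, so
$P^\sharp$ is an algebra. A morphism from $P_\alpha$ to an algebra extends
uniquely to $P_{\alpha+1}$, and $UP\to UP^\sharp$ lies in $\cell(J)$.

A filler added at stage $\alpha+1$ gives a type only to elements outside
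$P_\alpha$. Hence (R1) and (R3) hold. For the same reason, an element of
$P_\alpha$ depends only on elements on which it already depends in $P_\alpha$.
It follows that each element of $P_{\alpha+1}$ depends only on elements of
$P_\alpha$. A sequence as in (R2) would therefore reach $P_0$ and then violate
(R2) in $P_0$.
\end{proof}

\begin{corollary}\label{cor:colimits}
\leavevmode
\begin{enumerate}
\item[(a)] The functor $U\colon\ckk\to\cbb$ has a left adjoint $F$. Its values
are readable, and the units $Y\to UFY$ are trivial cofibrations.
\item[(b)] Let $i\colon K\to L$ be a monomorphism in $\cbb$, and let $X\to X'$
be a pushout of $Fi$ in $\ckk$ with $X$ readable. Then $X\to X'$ is a
monomorphism. If $i$ is a trivial cofibration, so is $UX\to UX'$.
\item[(c)] Let $X$ be the colimit in $\ckk$ of a nonempty chain of
monomorphisms between readable algebras $X_\beta$. Then the maps $X_\beta\to X$
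are monomorphisms, and $\bigcup_\beta UX_\beta\to UX$ is a trivial cofibration.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case the required object is $P^\sharp$ for a readable partial algebra
$P$, and the assertions follow from Lemma~\ref{lem:completion}.

For (a), take $UP=Y$ with no filled horns and with $D(y)=\Lambda$ for all $y$.

For (b), take $UP=UX+_KL$. Keep the fillers and tags of $X$, and put
$D(y)=\Lambda$ for the new elements. These have no type, and every element
depends only on elements of $X$. So $P$ is readable.

For (c), let $P$ be the union of the $X_\beta$, where a horn is filled if it
factors through some $X_\beta$. Conditions (R1) and (R3) are clear. By
Lemma~\ref{lem:mono}(b), an element of $X_\beta$ depends in $P$ only on
elements on which it depends in $X_\beta$. This gives (R2).
\end{proof}

\section{Left determination}

\noindent
We can now state the main result.

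\begin{theorem}\label{thm:main}
For every combinatorial model category $\mathcal M$ there is a locally
presentable category $\ckk$ with the following properties.
\begin{enumerate}
\item[(a)] The monomorphisms of $\ckk$ are the cofibrations of a cofibrantly
generated model structure in which every object is fibrant.
\item[(b)] Its weak equivalences form the smallest class that contains
$\rbox\Mono$ and has the 2-3 property. In particular it is left determined.
\item[(c)] It is connected to $\mathcal M$ by Quillen equivalences.
\end{enumerate}
Consequently every presentable $\infty$-category is equivalent to
$\chh(\ckk)=\ckk[(\rbox\Mono)^{-1}]$ for some locally presentable category
$\ckk$.
\end{theorem}

By Theorem~\ref{thm:dugger} we may assume that $\mathcal M$ is the model
category $\cbb$ of Section~3. We show that the category $\ckk$ constructed
there has the stated properties.

For $a\in A$, let $d_a\colon Fa\to Fa^+$ adjoin one new tag to the generating
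element of $Fa$. A pushout of $d_a$ along a map into a readable algebra again
adjoins one new tag to one element. Put
$$
I'=FI\cup\{d_a\mid a\in A\},\qquad J'=FJ\cup\{d_a\mid a\in A\}.
$$
A map $p$ lies in $\rbox{I'}$ if and only if $Up$ is a trivial fibration and all
maps $D(y)\to D(py)$ are surjective. The same holds for $\rbox{J'}$, with
``fibration'' in place of ``trivial fibration''.

\begin{lemma}\label{lem:cell}
Every map in $\cell(I')$ is a monomorphism. The functor $U$ sends every map in
$\cell(J')$ to a trivial cofibration.
\end{lemma}

\begin{proof}
If the domain is terminal, then the map is an isomorphism. Otherwise use
induction on the length of the composite. Corollary~\ref{cor:colimits}(b) and
the description of the pushouts of $d_a$ give the successor steps, and
Corollary~\ref{cor:colimits}(c) gives the limit steps. All stages are readable
by Lemma~\ref{lem:mono}(a).
\end{proof}

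\begin{lemma}\label{lem:lift}
Every monomorphism of $\ckk$ has the left lifting property against
$\rbox{I'}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mono}(a) it suffices to treat an inclusion $X\subseteq Y$ of
readable algebras. Let $p\colon E\to E'$ lie in $\rbox{I'}$, and let
$g\colon X\to E$ and $h\colon Y\to E'$ form a commutative square. We construct
a diagonal $k\colon Y\to E$.

(1) \textsl{Ranks.} By (R2) we can define ordinals for the elements $y$ and the
horns $x$ of $Y$ by
\begin{align*}
\rho(y)&=\sup\{\rho(z)+1\mid y\text{ depends on }z\},\\
\rho(x)&=\sup\{\rho(z)+1\mid z\text{ lies in the image of }x\}.
\end{align*}
Clearly $\rho(yf)\leq\rho(y)$. Moreover
\begin{equation}\label{eq:rank}
\rho(\hat x(b))=\rho(x)
\end{equation}
for each type $(j,b)$ and each horn $x$ of shape $j$. Indeed, $\hat x(b)$
depends on every element in the image of $x$. Conversely, if $\hat x(b)$
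depends on $z$, then by (R1) either $z$ lies in that image or some element of
that image depends on $z$.

(2) \textsl{The diagonal on elements.} Let $Y_\alpha$ be the subpresheaf of $UY$
that consists of $UX$ and all elements of rank less than $\alpha$. These form a
smooth chain from $UX$ to $UY$. Consider the horns $x$ with $\rho(x)=\alpha$
that do not factor through $X$. They factor through $Y_\alpha$. The associated
elements $\hat x(b)$ are pairwise distinct by (R1). They lie in $Y_{\alpha+1}$
and not in $Y_\alpha$, by \eqref{eq:rank} and Lemma~\ref{lem:mono}(b). So the
union $Y'_\alpha$ of $Y_\alpha$ with these elements is the pushout that attaches
one copy of $L_j$ along each of these horns.

Start with $k=Ug$ on $Y_0$, and suppose that $k$ is defined on $Y_\alpha$ with
$pk=h$. Extend it to $Y'_\alpha$ by $k\hat x=\widehat{kx}$. The equation $pk=h$
persists because $p$ and $h$ preserve fillers. Then extend $k$ along the
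monomorphism $Y'_\alpha\subseteq Y_{\alpha+1}$, using that $Up$ is a trivial
fibration. The resulting map $UY\to UE$ preserves all fillers.

(3) \textsl{The diagonal on tags.} For $y\in X$, use $g$ on those tags of $y$
that belong to $X$. They include all $u_\lambda(y)$. For $y\notin X$, send
$u_\lambda(y)$ to $u_\lambda(ky)$. This is well defined by (R3), because $k$
preserves types. For every remaining tag of $y$, choose a preimage of its image
under $h$ along the surjection $D(ky)\to D(hy)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The category $\ckk$ is locally presentable by Proposition~\ref{prop:lp}. Let
$\cww$ be the class of maps that $U$ sends to weak equivalences. It has the 2-3
property and is closed under retracts. The descriptions above give
$\rbox{I'}=\rbox{J'}\cap\cww$. In particular the maps in $\cell(J')$ have the
left lifting property against $\rbox{I'}$, and they lie in $\cww$ by
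Lemma~\ref{lem:cell}. By \cite[Theorem~2.1.19]{Ho99} there is a model structure
with weak equivalences $\cww$ that is generated by $I'$ and $J'$.

Its cofibrations are the retracts of maps in $\cell(I')$, so they are
monomorphisms by Lemma~\ref{lem:cell}. All monomorphisms are cofibrations by
Lemma~\ref{lem:lift}. In an algebra every horn has a filler and every element
has a tag, so every object is fibrant. This proves (a), and (b) follows from
Lemma~\ref{lem:brown}.

The functor $F$ is left Quillen, $U$ preserves and reflects weak equivalences,
and the units are weak equivalences by Corollary~\ref{cor:colimits}(a). Hence
$F\dashv U$ is a Quillen equivalence, which proves (c). Finally, (b) shows that
a functor inverts $\cww$ if and only if it inverts $\rbox\Mono$.
\end{proof}

\begin{remark}
The terminal object of $\ckk$ is not cofibrant, by Lemma~\ref{lem:mono}(a).
Every readable algebra $X$ is cofibrant. Indeed, each element of the initial
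object $F\emptyset$ has a type, so (R1) and induction over the stages in
Lemma~\ref{lem:completion} show that $F\emptyset\to X$ is injective on
elements. It is injective on tags by (R3).

So the homotopy category is the category of readable algebras modulo the
homotopy relation that Kurz and Rosick\'y~\cite{KR05} attach to the weak
factorization system $(\Mono,\rbox\Mono)$. For a Frobenius algebra the same
recipe gives the stable module category. Theorem~\ref{thm:main} shows that the
homotopy categories of spaces and of spectra are also of this form.
\end{remark}

\section{Toposes}

\noindent
Let $\cee$ be a Grothendieck topos with $0\neq1$. A \df{double cover} is a
$\ZZ/2$-torsor. A presheaf is \df{cyclic} if it is generated by one element.

\begin{theorem}\label{thm:topos}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that for every $X$, pulling back along $X\times\Omega\to X$
is an equivalence between the groupoids of double covers. Then $\chh(\cee)$ is
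not generated under colimits by its terminal object. In particular
$\chh(\cee)\not\simeq\css$.
\item[(b)] Suppose that $\cee=\widehat A$ and that no presheaf has an infinite
strictly decreasing sequence of cyclic subpresheaves. Then
$\chh(\cee)\not\simeq\css$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:test}
If $A$ is a local test category or an Eilenberg--Zilber category, then
$\chh(\widehat A)\not\simeq\css$. In particular the test model structure of a
test category is never left determined.
\end{corollary}

\begin{proof}
For a local test category, $X\times\Omega\to X$ induces a weak equivalence of
categories of elements \cite[Section~1.5]{Mal05}. Double covers are local
systems on these categories, so (a) applies.

In an Eilenberg--Zilber category \cite{BM11}, every map is a split epimorphism
followed by a map that is invertible or raises the degree. If $x$ generates a
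cyclic presheaf, then each proper cyclic subpresheaf has a generator of lower
degree than $x$. So (b) applies.
\end{proof}

The proof of the theorem compares homotopy invariants that agree on the
terminal object. An \df{interval} is an injective object $V$ with a
monomorphism $1+1\to V$. By a \df{gluing} we mean a coproduct, a pushout along
a monomorphism, or the colimit of a smooth chain of monomorphisms.

\begin{definition}
An \df{invariant} is a functor $\Phi\colon\cee^{\mathrm{op}}\to\css$ that turns
gluings into limits and, for some interval $V$, inverts all projections
$X\times V\to X$.
\end{definition}

Our invariants take values in sets or groupoids. For a group $G$, the groupoid
of $G$-torsors over $X$ turns gluings into limits, by descent. The same is then
true of the full subgroupoid defined by any \df{local} condition. By this we
mean a condition that is stable under pullback and holds over a gluing whenever
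it holds over all the pieces.

\begin{lemma}\label{lem:compare}
Every invariant inverts the smallest localizer, and hence inverts
$X\times V\to X$ for every interval $V$. If $\chh(\cee)$ is generated under
colimits by $1$, then a natural map between invariants that is an equivalence
at $1$ is an equivalence at every object.
\end{lemma}

\begin{proof}
A map in $\rbox\Mono$ is a homotopy equivalence for the cylinder $(-)\times V$
\cite[Lemma~3.19]{Ol11}. So the maps inverted by an invariant form a localizer.

The class of objects at which a natural map of invariants is an equivalence is
therefore closed under equivalence in $\chh(\cee)$. It is also closed under
gluings. Since all objects are cofibrant, coproducts and pushouts in
$\chh(\cee)$ are represented by gluings, and every colimit can be built from
these.
\end{proof}

A \df{point} of $X$ is a map $1\to X$, and $\Gamma X$ is the set of points.
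From now on $V$ denotes $\Omega_{\neg\neg}$. It is a retract of $\Omega$ that
contains both truth values, so it is an interval.

\begin{lemma}\label{lem:points}
Suppose that $\chh(\cee)$ is generated under colimits by $1$.
\begin{enumerate}
\item[(a)] The only subobjects of $1$ are $0$ and $1$, and every nonzero object
has a point.
\item[(b)] Maps $X\to V$ correspond bijectively to functions
$\Gamma X\to\{0,1\}$.
\item[(c)] Every proper subobject of $V$ is contained in $1+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a proper subobject $Y$ of $1$, the map of invariants
$\Hom(-,0)\to\Hom(-,Y)$ is bijective at $1$. So $Y=0$ by
Lemma~\ref{lem:compare}. Pulling back a gluing along a point now shows that it
has a point only if one of its pieces has one. Let $\Phi(X)$ be a singleton if
$X$ has no point, and empty otherwise. Then $\Phi$ is an invariant, and
$\Hom(-,0)\to\Phi$ is bijective at $1$, hence everywhere.

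(b) By (a), two subobjects of $X$ are disjoint if and only if they have no
common point. So $\neg Y$ depends only on $\Gamma Y$, and its set of points is
the complement of $\Gamma Y$. Every subset of $\Gamma X$ is the set of points of
its own union. Thus $\Gamma$ is a bijection from the $\neg\neg$-closed
subobjects of $X$ to the subsets of $\Gamma X$.

(c) Let $Y$ be a proper subobject of $V$ and let $f\colon X\times V\to Y$. By
(b), the endomorphisms of $V$ are the two constants, the identity and $\neg$.
So $f(x,-)$ is constant for each point $x$, and (b) shows that $f$ factors
through $X$. Hence $\Hom(-,Y)$ is an invariant. The same holds for
$Y\cap(1+1)$, which has the same points as $Y$. By Lemma~\ref{lem:compare} the
two subobjects coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topos}(a)]
Assume that $\chh(\cee)$ is generated by $1$. By hypothesis the double covers
form an invariant. Comparing the automorphisms of the trivial covers of $1$ and
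of $V$, we see that $V\neq1+1$.

Let $P\to X$ be a double cover with involution $\sigma$, and write $P_Y$ for the
preimage of $Y\subseteq X$. Call the cover \emph{tame} if there are a smooth
chain of subobjects $X_\beta$ from $0$ to $X$ and subobjects
$Z_\beta\subseteq P$ with
$$
Z_\beta\cup\sigma Z_\beta=P_{X_{\beta+1}},\qquad
Z_\beta\cap\sigma Z_\beta=P_{X_\beta}.
$$
Trivial covers are tame, and tameness is stable under pullback. It is also
local. For a coproduct or a chain, concatenate the filtrations of the pieces,
after joining each with the union of the earlier pieces. For a pushout
$Y+_XX'$ along a monomorphism $X\to Y$, filter $X'$ first. Then join the
filtration of $Y$ with $X$, and use the lattice isomorphism between subobjects
of $Y$ containing $X$ and subobjects of the pushout containing $X'$, together
with its analogue for the covers.

A cover of $X\times V$ is pulled back from its restriction to $X\times0$. So the
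tame covers form an invariant. Every double cover of $1$ has a point and is
therefore trivial. By Lemma~\ref{lem:compare}, all double covers are tame.

Negation fixes no point of $V$, so it acts freely by
Lemma~\ref{lem:points}(a). Thus $P=V\to V/\neg$ is a double cover. Choose a
filtration as above, and let $\beta$ be least with
$P_{X_{\beta+1}}\not\subseteq1+1$. Then $Z_\beta\not\subseteq1+1$, so
$Z_\beta=V$ by Lemma~\ref{lem:points}(c). This gives
$V=Z_\beta\cap\sigma Z_\beta=P_{X_\beta}\subseteq1+1$, a contradiction.
\end{proof}

For the rest of the section, let $\cee=\widehat A$ satisfy the chain condition
in (b), and assume that $\chh(\cee)\simeq\css$. By part (a), some double cover
is not homotopy invariant. We will turn this into an integral class that is
bounded on edges, and get a contradiction by passing to a long cyclic cover.

Lemma~\ref{lem:points} applies. In particular $1$ is a retract of a
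representable presheaf, so we may assume that $A$ has a terminal object. We
call maps into $V$ \df{colourings}. Since $1+1\to1$ is not an equivalence in
$\css$, we have $V\neq1+1$. So some $e\in A$ has a nonconstant colouring.
By Lemma~\ref{lem:points}(c), every nonconstant colouring of $e$ is an
epimorphism.

Choose a point $p_0$ of $e$, and let $c$ be the colouring that is $0$ at $p_0$
and $1$ at all other points. As $e$ is projective, there is $w\colon e\to e$
with $cw=\neg c$. Put $p_1=wp_0$. Then $p_1\neq p_0$, and $w$ sends all points
other than $p_0$ to $p_0$. So $m=w^2$ sends each point $z$ to $p_{c(z)}$.

An \df{edge} of a presheaf $X$ is an element $y\in X(e)$. It runs from $yp_0$ to
$yp_1$, and its reverse is $\bar y=yw$. A \df{path} is a finite sequence of
consecutive edges. Points are also regarded as constant edges.

\begin{lemma}\label{lem:paths}
The set $\pi_0X$ of connected components is an invariant, in the sense that
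$\pi_0$ sends weak equivalences to bijections. Any two points of a connected
presheaf are joined by a path.
\end{lemma}

\begin{proof}
Let $\pi X$ be the coequalizer of the two end point maps $X(e)\to\Gamma X$. Both
$\pi$ and $\pi_0$ preserve colimits, and there is a natural surjection
$\pi\to\pi_0$. The edge $(x,c)$ joins the points $(x,0)$ and $(x,1)$ of
$X\times V$, so both functors invert $X\times V\to X$. Apply
Lemma~\ref{lem:compare} to $\Hom(\pi_0(-),2)\to\Hom(\pi(-),2)$.
\end{proof}

Let $G$ be an abelian group. A function $\alpha\colon X(e)\to G$ is a
\df{coboundary} if $\alpha(y)=h(yp_1)-h(yp_0)$ for some \df{potential}
$h\colon\Gamma X\to G$. Equivalently, its sum along every closed path is zero.
It is a \df{cocycle} if its pullback $x^*\alpha$ along every element
$x\colon a\to X$ is a coboundary.

By Lemma~\ref{lem:paths}, a potential for $x^*\alpha$ is unique up to a
constant. So the pairs $(x,h)$, with $h$ a potential for $x^*\alpha$, form a
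$G$-torsor $P_\alpha\to X$. Conversely, a trivialization of a torsor over the
points of $X$ identifies it with some $P_\alpha$. In this way isomorphism
classes of torsors correspond to cocycles modulo coboundaries.

Let $\alpha$ be a cocycle on $X\times V$ and let $(y,\chi)$ be an edge. The
edges $\id$ and $m$ of $e$ have the same ends, so
$\alpha(y,\chi)=\alpha(ym,\chi m)$. This depends only on $y$ and on the colours
$i=\chi p_0$ and $k=\chi p_1$. We denote it by $\alpha(y;i,k)$, and note that
$\alpha(\bar y;k,i)=-\alpha(y;i,k)$. After adding a coboundary we may assume
that $\alpha$ is \df{normalized}, meaning that $\alpha(x;i,k)=0$ for all
constant edges $x$.

For $i,k\in\{0,1\}$, let $\tau_{ik}$ be the closed path in $e\times V$ through
$$
(p_0,0),\quad(p_0,i),\quad(p_1,k),\quad(p_1,0),\quad(p_0,0)
$$
whose four edges lie over $p_0$, $\id$, $p_1$ and $w$.

\begin{lemma}\label{lem:square}
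Pulling back torsors along $X\times V\to X$ is fully faithful. A torsor
$P_\alpha$ over $X\times V$ lies in the essential image if, for every edge $y$
of $X$, the cocycle $(y\times V)^*\alpha$ has sum zero along all $\tau_{ik}$.
\end{lemma}

\begin{proof}
The projection has a section and is bijective on $\pi_0$, which gives the first
claim. For normalized $\alpha$, the sum in the second claim is
$\alpha(y;i,k)-\alpha(y;0,0)$.
\end{proof}

\begin{lemma}\label{lem:omega}
There is a $\ZZ$-valued cocycle $\omega$ on $e\times V$ that takes values in
$\{-1,0,1\}$ and has sum $1$ along some closed path.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:topos}(a), the double covers do not form an invariant. So
Lemma~\ref{lem:square} provides a $\ZZ/2$-valued cocycle $\alpha$ on
$e\times V$ that is not a coboundary. Normalize it, and subtract the pullback of
its restriction to $e\times0$, which is a coboundary. Then $\alpha(y;0,0)=0$.
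Put
$$
t(y)=\alpha(y;0,1),\qquad s(y)=\alpha(y;1,1),
$$
so that $\alpha(y;1,0)=-t(\bar y)$. We may assume that $t$ is not identically
zero. For otherwise $s$ is nonzero, and we can replace $\alpha$ by the cocycle
$\alpha(y;1-i,1-k)-s(y)$.

Let $T(y)\in\{0,1\}$ be the integer that represents $t(y)$. Define
$$
\omega(y;i,k)=
\begin{cases}
0&\text{if }i=k=1\text{ and }s(y)=0,\\
kT(y)-iT(\bar y)&\text{otherwise.}
\end{cases}
$$
The values lie in $\{-1,0,1\}$. If $t(y)\neq0$, then $\omega$ has sum $1$ along
the image of $\tau_{01}$ under $y\times V$.

To see that $\omega$ is a cocycle, take an element $(f,\chi)\colon a\to e\times V$
and a closed path of length $n$ in $a$ without repeated vertices. It suffices to
show that the pullback of $\omega$ has sum zero along such paths. Let
$y_1,\dots,y_n$ be the images under $f$ of the edges, indexed modulo $n$. We use
that the pullback of $\alpha$ along $(f,\chi')$ has sum zero for \emph{every}
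colouring $\chi'$ of $a$.

If $n=1$, the constant colouring $1$ gives $s(y_1)=0$, and the claim follows. If
$n\geq2$, giving colour $1$ to a single vertex shows that
\begin{equation}\label{eq:vertex}
t(y_r)=t(\bar y_{r+1})\qquad\text{for all }r.
\end{equation}
Hence the expressions $kT(y_r)-iT(\bar y_r)$, with the colours taken from
$\chi$, have sum zero. It remains to consider the first case in the definition
of $\omega$.

If $n=2$, the constant colouring $1$ gives $s(y_1)=-s(y_2)$. So that case occurs
for both edges or for neither, and the sum is zero either way. If $n\geq3$, give
colour $1$ to the two ends of the $r$-th edge. Together with \eqref{eq:vertex}
this yields $s(y_r)=t(y_r)-t(\bar y_r)$. So $s(y_r)=0$ implies
$T(y_r)=T(\bar y_r)$, and the two cases in the definition agree.
\end{proof}

From now on $G=\QQ$. For an endomorphism $u$ of $a\in A$, call a torsor $P\to X$
\df{$u$-trivial} if $u$ fixes every element of $P(a)$ whose image in $X(a)$ it
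fixes. This condition is local, because an element of a gluing that is fixed by
$u$ comes from a fixed element of one of the pieces.

Choose a path $\theta_u$ in $a$ from some point $z$ to $uz$. Suppose that $xu=x$
and that $h$ is a potential for $x^*\alpha$. Then $hu-h$ is constant, and its
value is the sum of $\alpha$ along the closed path $x\theta_u$. So $P_\alpha$ is
$u$-trivial if and only if all these sums vanish.

\begin{lemma}\label{lem:trivial}
A $\QQ$-torsor over $e\times V$ that is $u$-trivial for all endomorphisms $u$ is
trivial.
\end{lemma}

\begin{proof}
Let $P\to Y=e\times V$ be such a torsor. By the chain condition there is a
smooth chain of subpresheaves from $0$ to $Y$ with
$Y_{\beta+1}=Y_\beta\cup\langle x\rangle$, where $\langle x\rangle$ is minimal
among the cyclic subpresheaves not contained in $Y_\beta$. Every element of
$Y_{\beta+1}\setminus Y_\beta$ then generates $\langle x\rangle$.

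Let $p$ be an element of $P$ over $x$. Suppose that $xf=xg\notin Y_\beta$, and
choose $k$ with $xfk=x$. The endomorphisms $fk$ and $gk$ fix $x$, so
$pfk=p=pgk$. Since $pf$ and $pg$ lie in the same fibre, this forces $pf=pg$.
Thus $Z=\langle p\rangle$ contains exactly one element over each element of
$Y_{\beta+1}\setminus Y_\beta$. In other words,
$P_{Y_\beta}\to P_{Y_{\beta+1}}$ is an equivariant pushout of
$$
G\times(Z\cap P_{Y_\beta})\to G\times Z .
$$

Hence $P$ is cofibrant in the projective model structure on $G$-objects, and
$Y=P/G$ is its homotopy quotient. The same holds for the restriction
$P'\cong G\times e$ of $P$ to $e\times0$. So $P'\to P$ induces the weak
equivalence $e\to e\times V$ on homotopy quotients. In $\css$, an equivariant
map with this property is itself an equivalence. By Lemma~\ref{lem:paths} we get
$\pi_0P\cong G$ as a $G$-set. Each component of $P$ is therefore the image of a
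section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topos}(b)]
Regard paths in $e\times V$ as vectors in the rational vector space with basis
the edges. Let $N$ be the subspace spanned by the images of closed paths in
representables, together with all $x\theta_u$ where $xu=x$. A functional that
vanishes on $N$ is a cocycle whose torsor is $u$-trivial for all $u$. By
Lemma~\ref{lem:trivial} it is a coboundary, so it vanishes on the $\tau_{ik}$.
Hence the $\tau_{ik}$ lie in $N$.

Only a finite set $L$ of endomorphisms is needed to express the four vectors
$\tau_{ik}$. By Lemma~\ref{lem:square}, the torsors that are $u$-trivial for all
$u\in L$ form an invariant. So do the torsors that are $u$-trivial for all
endomorphisms $u$. Over $1$ every torsor is trivial. Lemma~\ref{lem:compare}
therefore gives:
\begin{equation}\label{eq:finite}
\text{a torsor that is $u$-trivial for all $u\in L$ is $u$-trivial for all $u$.}
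\end{equation}

Now take $\omega$ from Lemma~\ref{lem:omega}, and an integer $n\geq2$ that
exceeds the lengths of the paths $\theta_u$ with $u\in L$. Let $X\to e\times V$
be the $\ZZ/n$-torsor defined by $\omega$, and let $\omega'$ be the pullback of
$\omega$ to $X$. Modulo $n$ it is a coboundary, so its sum along any closed path
is divisible by $n$. Since $|\omega'|\leq1$, the sum along a closed path of
length less than $n$ is zero. Hence the $\QQ$-torsor $P_{\omega'}$ is $u$-trivial
for all $u\in L$.

On the other hand, the $\QQ$-torsor $P_\omega$ is nontrivial. By
Lemma~\ref{lem:trivial} there are an element $x$ of $e\times V$, an endomorphism
$u$ with $xu=x$, and a potential $h$ for $x^*\omega$ such that $hu-h$ is a
nonzero constant $k$. A lift of $x$ to $X$ is fixed by $u^n$, while
$hu^n-h=nk\neq0$. So $P_{\omega'}$ is not $u^n$-trivial. This contradicts
\eqref{eq:finite}.
\end{proof}

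\section{An example}

\noindent
The obstruction in Theorem~\ref{thm:topos}(a) comes from quotients by group
actions. For symmetric simplicial sets it disappears once the offending
quotients are left out. The objects that remain are the cofibrant objects of
the model structure in \cite{RT03} and \cite[Section~8.3]{Ci06}. What we add is
that they form a category to which Theorem~\ref{thm:olschok} applies, with all
monomorphisms as cofibrations.

A symmetric simplicial set is a presheaf on the category of nonempty finite
sets. We write $\nabla S$ for the presheaf represented by $S$, and
$\partial\nabla S$ for its subpresheaf of non-surjective maps. Call $X$
\df{normal} if every $x\in X(S)$ that is fixed by a permutation $\sigma$ of $S$
is a restriction along the quotient map $S\to S/\sigma$ onto the set of orbits.
Let $\cnn$ be the full subcategory of normal objects. It contains all
$\nabla S$.

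\begin{proposition}\label{prop:normal}
The category $\cnn$ is locally finitely presentable and cartesian closed. The
pair $(\Mono,\rbox\Mono)$ is a cofibrantly generated weak factorization system
in $\cnn$ with all objects cofibrant, and $(-)\times\nabla2$ is a final
cartesian cylinder for it. Moreover $\chh(\cnn)\simeq\css$.
\end{proposition}

\begin{proof}
(1) \textsl{The category.} Normality says that $x\sigma=x$ implies $xr=x$, where
$r\colon S\to S$ selects a representative in each orbit. So $\cnn$ is a
quasivariety. It is locally finitely presentable and closed under limits,
subobjects and filtered colimits. It is also closed under coproducts and
pushouts along monomorphisms, since a fixed element of such a colimit comes
from a fixed element of one of the pieces.

If $Y$ is normal then so is $Y^{\nabla T}$, because
$Y^{\nabla T}(S)=Y(S\times T)$ and the set of orbits of $\sigma\times\id$ is
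$S/\sigma\times T$. Taking limits, all $Y^X$ are normal. So $\cnn$ is cartesian
closed.

(2) \textsl{The cofibrations.} Call an element nondegenerate if it is not a
restriction along a non-injective surjection. In a normal object such elements
have trivial stabilizers. Every element can be written as $ys$ with $y$
nondegenerate and $s$ surjective.

Suppose that $ys=y's'$ are two such expressions. For each section $d$ of $s$ we
have $y=y's'd$, so $s'd$ is injective. By symmetry it is a bijection $\tau$. It
does not depend on $d$, because $y'$ has trivial stabilizer. The images of the
sections cover the domain of $s$, so $s'=\tau s$.

Filtering by skeleta now exhibits each monomorphism of $\cnn$ as a transfinite
composite of pushouts of the maps $\partial\nabla S\to\nabla S$, with one cell
for each orbit of new nondegenerate elements. Conversely, all such composites
and their retracts are monomorphisms by (1).

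(3) \textsl{The cylinder.} Maps $X\to\nabla S$ correspond to functions
$X(1)\to S$, so every $\nabla S$ is injective. The functor $(-)\times\nabla2$ is
a left adjoint by (1). The required pushout corner maps are inclusions of unions
of subobjects. Hence Theorem~\ref{thm:olschok} applies.

(4) \textsl{Comparison with simplicial sets.} The forgetful functor $\iota$ from
$\Delta$ to nonempty finite sets induces an adjunction $\iota_!\dashv\iota^*$.
We have $\iota_!\Delta^n=\nabla[n]$ and
$\iota_!\partial\Delta^n=\partial\nabla[n]$, so $\iota_!$ takes values in
$\cnn$. All maps $\nabla[n]\to1$ are trivial fibrations. Thus $\nabla[\bullet]$
is a cosimplicial frame on the terminal object, and $\iota_!$ is left Quillen
\cite[Section~5.4]{Ho99}.

The functor $\iota^*$ preserves monomorphisms, products and gluings, and each
$\iota^*\nabla S$ is contractible. So the maps that it sends to weak homotopy
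equivalences form a localizer, and $\iota^*$ preserves all weak equivalences.
The unit $K\to\iota^*\iota_!K$ is a weak equivalence when $K$ is a simplex, and
hence for all $K$ by induction over cells. Therefore $\iota_!$ induces a fully
faithful left adjoint $\css\to\chh(\cnn)$. Its essential image is closed under
colimits and contains all $\nabla S$ and $\partial\nabla S$. By (2) it contains
every object.
\end{proof}

\end{document}
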